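\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\med}{med}
\newcommand{\V}{\mathbf{V}}
\newcommand{\x}{\mathbf{x}}

\title{A Short Proof of the Proportionality Guarantee\\ of the Piecewise Uniform Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caragiannis, Christodoulou and Protopapas showed that their truthful Piecewise Uniform mechanism divides a budget among three projects within $\ell_1$ distance $2/3+10^{-5}$ of the mean of the voters' proposals. Their proof characterizes the worst-case profiles and then solves $116$ quadratic programs numerically. We give a one-page proof, for the same mechanism, of the exact and optimal bound $2/3$. It counts the voters who would move money from one given project to another. The argument also shows that the mechanism has optimal $\ell_\infty$ distance from the mean for any number of projects, and it covers the Ladder mechanism of Freeman and Schmidt-Kraepelin as well.
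\end{abstract}

\section{Introduction}

In divisible participatory budgeting, every voter proposes a way to split a public budget, and a mechanism turns the proposals into one split. Taking the mean gives all voters the same weight, but it rewards exaggeration. For example, if two voters prefer $(1,0,0)$ and $(\frac13,\frac13,\frac13)$, the mean is $(\frac23,\frac16,\frac16)$. By reporting $(0,\frac12,\frac12)$, the second voter moves it to $(\frac12,\frac14,\frac14)$ and halves its distance from her preferred split.

The \emph{moving phantom} mechanisms of Freeman, Pennock, Peters and Vaughan~\cite{FPPV} remove such incentives for voters with $\ell_1$ preferences. Caragiannis, Christodoulou and Protopapas~\cite{CCP} asked how close to the mean these mechanisms can stay. Their main theorem says that, for three projects, their \emph{Piecewise Uniform} mechanism is always within $\ell_1$ distance $2/3+\epsilon$ of the mean, for some $\epsilon\le10^{-5}$. They also proved that no moving phantom mechanism can guarantee less than $2/3$.

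Their upper bound is computer-aided. They reduce to profiles with three types of voters, describe these by a non-linear program, and split it into $108$ quadratic programs. Eight more programs handle outcomes with a zero coordinate. The term $\epsilon$ is the tolerance of the solver.

\subsection{Our Contribution}

We prove the theorem by hand, with $\epsilon=0$. More precisely, whenever the Piecewise Uniform mechanism returns $(x_1,x_2,x_3)$, its $\ell_1$ distance from the mean is at most
\[
1-x_1^2-x_2^2-x_3^2\le \frac23 .
\]

The idea is to consider two projects together. Suppose that $k$ of the $n$ voters want both more than the outcome on project $j$ and less than the outcome on project $h$. Then phantom $k$ bounds $x_j$ from below, and its mirror image, phantom $n-k$, bounds $x_h$ from above. So we only need to compare mirror-image phantoms, and in their difference the kink of the mechanism cancels. The resulting bound on $k$ is linear, and summing it over $h$ gives the estimate. The profile is never modified, and ties and zero coordinates need no separate analysis.

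\subsection{Further Related Work}

The closest work is that of Freeman and Schmidt-Kraepelin~\cite{FS}, who obtained the bound $2/3$ without a computer, but for a different mechanism. They regarded Piecewise Uniform as a promising candidate for optimal $\ell_\infty$ distance from the mean, found it hard to analyze, and introduced the \emph{Ladder} mechanism, whose positive phantoms are equally spaced. We know of no earlier computer-free proof for Piecewise Uniform itself.

We take from~\cite{FS} the plan of bounding the overfunding and the underfunding of a single project by counting voters, and then passing to the $\ell_1$ distance. Our overfunding estimate is the calculation that closes their argument, and it already appears for two projects in~\cite{CCP}. They reach it through a monotonicity lemma and two auxiliary profiles, which covers all proportional moving phantom mechanisms; here it is read directly off the median. What is new is the joint count over two projects, together with the mirror-image inequality. This proves the underfunding bound for both mechanisms at once.

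Medians with phantoms go back to Moulin~\cite{Moulin}. De Berg et al.~\cite{BFSU} extended the lower bound of~\cite{CCP} to all truthful, anonymous, neutral and continuous mechanisms. Cembrano et al.~\cite{CFSU} compare Piecewise Uniform, Ladder and other mechanisms by social welfare.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation and records one fact about medians. Section~\ref{sec:upper} proves the theorem. Section~\ref{sec:lower} recalls why the bound is tight, and Section~\ref{sec:disc} discusses the limits of the argument.

\section{Preliminaries}\label{sec:prelim}

There are $n$ voters and $m\ge2$ projects. A \emph{division} is a vector in $[0,1]^m$ whose coordinates sum to $1$. In a \emph{profile} $\V$, each voter $i$ reports a division $(v_{i,1},\dots,v_{i,m})$. The mean report on project $j$ is $\bar v_j=\frac1n\sum_i v_{i,j}$. If a mechanism returns the division $\x$ on $\V$, its \emph{$\ell_1$-loss} is
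\[
\ell(\V)=\sum_{j=1}^m|x_j-\bar v_j|.
\]
The mechanism is \emph{$\alpha$-approximate} if $\ell(\V)\le\alpha$ for all $\V$. It is \emph{proportional} if $\ell(\V)=0$ whenever every voter gives the whole budget to one project. It is \emph{truthful} if no voter can, by misreporting, bring the outcome closer in $\ell_1$ distance to her preferred division. We write $z^+=\max\{z,0\}$.

\begin{definition}[\cite{FPPV}]\label{def:phantom}
A \emph{phantom system} consists of continuous non-decreasing functions $y_0\le\dots\le y_n$ on $[0,1]$ with $y_k(0)=0$ and $y_k(1)=1$. The associated \emph{moving phantom mechanism} returns
\begin{equation}\label{eq:median}
x_j=\med\bigl(v_{1,j},\dots,v_{n,j},\,y_0(t^*),\dots,y_n(t^*)\bigr),\qquad j=1,\dots,m,
\end{equation}
where $t^*$ is any time at which these medians sum to $1$.
\end{definition}

The outcome does not depend on the choice of $t^*$, and every moving phantom mechanism is truthful~\cite{FPPV}. Our bounds on the loss use neither fact. When the profile is fixed, we write $y_k$ for $y_k(t^*)$. The following observation is standard.

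\begin{lemma}\label{lem:median}
If $k$ voters report more than $x_j$ on project $j$, then $x_j\ge y_k$. If $k$ voters report less than $x_j$ on project $j$, then $x_j\le y_{n-k}$. In both statements, other voters may do so too.
\end{lemma}

\begin{proof}
At most $n$ of the $2n+1$ values in~\eqref{eq:median} lie strictly on either side of $x_j$. If $x_j<y_k$, the $k$ reports and $y_k,\dots,y_n$ are $n+1$ values above $x_j$. If $x_j>y_{n-k}$, the $k$ reports and $y_0,\dots,y_{n-k}$ are $n+1$ values below $x_j$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{The Piecewise Uniform Mechanism}

With $u=k/n$, the mechanism of~\cite{CCP} applies rule~\eqref{eq:median} to the phantoms
\begin{equation}\label{eq:PU}
y_k(t)=
\begin{cases}
2t\,(2u-1)^+, & 0\le t<1/2,\\[2pt]
(2t-1)\,u+(2-2t)(2u-1)^+, & 1/2\le t\le1.
\end{cases}
\end{equation}
Separating $u<1/2$ from $u\ge1/2$ gives the four formulas by which it is defined there. The mechanism is well defined, truthful and proportional~\cite{CCP}; Appendix~\ref{app} checks this for completeness. We need just two properties of its phantoms.

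\begin{lemma}\label{lem:phantoms}
At every time $t$ and for every $k\in\{0,\dots,n\}$:
\begin{enumerate}
\item[(a)] $y_k\le k/n$;
\item[(b)] if $y_{n-k}>0$, then $y_{n-k}-y_k\le1-2k/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $(2u-1)^+\le u$. For (b), note that replacing $k$ by $n-k$ replaces $2u-1$ by $1-2u$. If $t<1/2$ and $y_{n-k}>0$, then $1-2u>0$ and $y_{n-k}-y_k=2t(1-2u)\le1-2u$. If $t\ge1/2$, the identity $z^+-(-z)^+=z$ gives
\[
y_{n-k}-y_k=(2t-1)(1-2u)+(2-2t)(1-2u)=1-2u.\qedhere
\]
\end{proof}

\subsection{The Approximation Guarantee}

\paragraph{Overview}
We first bound the error on one project, for any $m$. Property (a) limits overfunding and property (b) limits underfunding. For three projects, the loss is twice the error on one of them.

\begin{lemma}\label{lem:main}
Suppose that the medians~\eqref{eq:median} form a division $\x$ and that the phantoms satisfy (a) and (b). Then, for every project $j$,
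\[
|x_j-\bar v_j|\le Q,\qquad\text{where}\quad Q=\frac12\Bigl(1-\sum_h x_h^2\Bigr)=\sum_{g<h}x_gx_h .
\]
\end{lemma}

\begin{proof}
\emph{Overfunding.} Let $k$ be the number of voters with $v_{i,j}<x_j$. Lemma~\ref{lem:median} and (a) give $x_j\le y_{n-k}\le1-k/n$. The other $n-k$ voters report at least $x_j$, so $\bar v_j\ge(1-k/n)\,x_j\ge x_j^2$. Hence
\[
x_j-\bar v_j\le x_j(1-x_j)=\sum_{h\ne j}x_jx_h\le Q.
\]

\emph{Underfunding.} For $h\ne j$, let
\[
S_h=\{i:\ v_{i,j}>x_j\ \text{ and }\ v_{i,h}<x_h\}
\]
be the set of voters who would move money from $h$ to $j$. Every voter $i$ satisfies
\begin{equation}\label{eq:voter}
v_{i,j}-x_j\le\sum_{h\ne j:\ i\in S_h}x_h .
\end{equation}
This is clear if $v_{i,j}\le x_j$. Otherwise, write the left side as $\sum_{h\ne j}(x_h-v_{i,h})$. The term for $h$ is at most $x_h$, and it is positive only if $i\in S_h$.

Now fix $h\ne j$ with $x_h>0$, and let $k=|S_h|$. Lemma~\ref{lem:median} gives both $x_j\ge y_k$ and $x_h\le y_{n-k}$. In particular $y_{n-k}>0$, so (b) yields $x_h-x_j\le1-2k/n$, that is,
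\begin{equation}\label{eq:count}
\frac{|S_h|}{n}\le\frac{1+x_j-x_h}{2}.
\end{equation}
Average~\eqref{eq:voter} over the voters and apply~\eqref{eq:count}; terms with $x_h=0$ vanish. We get
\[
\bar v_j-x_j\le\sum_{h\ne j}x_h\,\frac{|S_h|}{n}
\le\sum_{h\ne j}x_h\,\frac{1+x_j-x_h}{2}
=\frac12\Bigl((1-x_j)(1+x_j)-\sum_{h\ne j}x_h^2\Bigr)=Q.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For three projects and any number of voters, the Piecewise Uniform mechanism is $2/3$-approximate.
\end{theorem}

\begin{proof}
The three differences $x_j-\bar v_j$ sum to zero, so the absolute value of one of them is the sum of the absolute values of the other two. For that project $j$, Lemmas~\ref{lem:phantoms} and~\ref{lem:main} give
\[
\ell(\V)=2\,|x_j-\bar v_j|\le1-(x_1^2+x_2^2+x_3^2)\le1-\frac{(x_1+x_2+x_3)^2}{3}=\frac23.\qedhere
\]
\end{proof}

\subsection{Any Number of Projects}

Lemma~\ref{lem:main} also gives the following. For Ladder, this is the main result of~\cite{FS}. For Piecewise Uniform, it confirms the suggestion made there.

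\begin{corollary}\label{cor:linf}
For all $n$ and $m$, both the Piecewise Uniform and the Ladder mechanism satisfy $|x_j-\bar v_j|\le\frac12(1-\frac1m)$ on every profile and every project $j$.
\end{corollary}

\begin{proof}
Since $\sum_h x_h^2\ge1/m$, it remains only to check (a) and (b) for Ladder. In increasing order, its phantoms are $y_k(t)=(t-1+k/n)^+$ for $t\in[0,1]$, so (a) holds. If $y_{n-k}>0$, then $y_{n-k}=t-k/n$, while $y_k\ge t-1+k/n$. This gives (b).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The constants in Theorem~\ref{thm:main} and Corollary~\ref{cor:linf} cannot be improved. The instance below is from~\cite{CCP}, and its $\ell_\infty$ consequence was noted in~\cite{FS}.

\begin{theorem}[\cite{CCP,FS}]
For even $n$, there is a profile on which every moving phantom mechanism has $\bar v_1-x_1\ge\frac12(1-\frac1m)$ and $\ell(\V)\ge1-\frac1m$.
\end{theorem}

\begin{proof}
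Let half of the voters report $(1,0,\dots,0)$ and half report $(\frac1m,\dots,\frac1m)$. If $x_1>1/m$, then $x_h<1/m$ for some $h$. Lemma~\ref{lem:median}, applied to the second half of the voters, then gives $x_1\le y_{n/2}\le x_h$, which is impossible. So $x_1\le1/m$, whereas $\bar v_1=\frac12(1+\frac1m)$. Finally, $\ell(\V)\ge2(\bar v_1-x_1)$ because the differences $x_j-\bar v_j$ sum to zero.
\end{proof}

\section{Discussion}\label{sec:disc}

The worst-case loss of the Piecewise Uniform mechanism for three projects is exactly $2/3$. The same holds for every moving phantom mechanism whose phantoms satisfy (a) and (b) at time $t^*$, however they are spaced.

From four projects on, several projects can be overfunded while several others are underfunded, so one project no longer determines the loss. Moreover, Piecewise Uniform can lose at least $2-8/m^{1/3}$ when $m\ge8$~\cite{CCP}. Properties (a) and (b) alone therefore cannot give a constant bound below $2$ that is valid for all $m$.

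\appendix

\section{The Mechanism is Well Defined, Truthful and Proportional}\label{app}

These facts are known from~\cite{CCP,FPPV}.

\paragraph{Existence of $t^*$}
The functions~\eqref{eq:PU} are continuous, vanish at $t=0$, and are non-decreasing in $k$. They are non-decreasing in $t$, since their slopes are $2(2u-1)^+$ and $2\bigl(u-(2u-1)^+\bigr)$. The sum of the medians is continuous in $t$ and is $0$ at $t=0$. So it suffices to show that it is at least $1$ at $t=1$, where $y_k=k/n$.

Suppose that $\sum_jx_j<1$ at $t=1$, and let $k_j$ be the number of voters with $v_{i,j}>x_j$. Every voter is counted for some $j$, so $\sum_jk_j\ge n$. Lemma~\ref{lem:median}, whose proof applies at any time, gives $\sum_jx_j\ge\sum_jk_j/n\ge1$, a contradiction.

\paragraph{Truthfulness}
Extend the phantoms to $t\in[1,2]$ by $y_k(t)=(2-t)u+(t-1)$. After rescaling time, this is a phantom system in the sense of Definition~\ref{def:phantom}. A valid $t^*$ occurs by the time the extension starts, so the outcome is unchanged. The mechanism is thus a moving phantom mechanism, and it is truthful by~\cite{FPPV}.

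\paragraph{Proportionality}
Suppose that every voter gives the whole budget to one project, and that $k_j$ voters choose project $j$. At $t=1$, at most $k_j$ reports and $n-k_j$ phantoms lie above $k_j/n$, and at most $n-k_j$ reports and $k_j$ phantoms lie below it. The medians are therefore $k_j/n=\bar v_j$. They sum to $1$, so they form the outcome.

\end{document}
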